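# Minimal Electronic Circuit Realizations of the Tent Map and of Piecewise Linear Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many operational amplifiers are needed to realize the tent map exactly with resistors and diodes. The answer is one with ideal diodes, and two if the response must be independent of the diode voltage drops. In the first case one diode and four resistors suffice, and we prove that this is minimal. We then show that the same numbers of amplifiers realize every continuous piecewise linear map of the interval, however many breakpoints it has. For maps of $k$ variables the numbers are $k$ and $k+1$, and neither can be lowered in general. With ideal diodes, the $n$-th iterate of the tent map takes $2n$ diodes and a map with $N$ breakpoints takes $O(\sqrt N)$. Both orders are optimal.

PACS: 84.30.-r; 05.45.-a

KEYWORDS: Electronic circuits, tent map, piecewise linear synthesis, lower bounds.

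## 1. Introduction

A discrete-time system on the cube $X=[0,1]^k$ is specified by a map $f:X\to X$ and the rule

$$x_{n+1}=f(x_n),\qquad n=0,1,2,\dots \tag{1}$$

Very simple choices of $f$ already produce chaos [1]. The standard piecewise linear example is the tent map

$$T_\mu(x)=\mu\min(x,1-x),\qquad 1<\mu\le 2. \tag{2}$$

Electronic versions of (2) are used in teaching and in random number generation. They consist of a static block that evaluates the map and a memory that returns its output to its input. Only the static block concerns us here.

Campos-Cantón, Campos-Cantón, Murguía and Rosu [2] built this block from five operational amplifiers (op amps), four diodes and thirteen resistors, and suggested an extension to other piecewise linear maps. A later analog version is given in [3], and transistor designs, which lie outside our model, in [4,5]. We know of no lower bound on the number of components.

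The synthesis of general piecewise linear functions goes back to Stern [6] and to Chua and Wong [7]. The usual function generator has a diode for each breakpoint. Its precision version, which removes the diode drops, also has an op amp for each breakpoint. More recently, Scellier and Mishra [8] showed that ideal diodes, resistors and $2k$ amplifiers can approximate any ReLU neural network with $k$ inputs. Their construction is not exact, and they left non-ideal diodes for future work. Van Waarde, Scellier and Nguyen [9] characterized the functions that can be approximated without amplifiers.

In this paper we give exact realizations and prove that they use the least possible number of op amps. Table 1 summarizes them. The tent map circuits adapt familiar rectifiers, so the main new results are the lower bounds and the two general constructions.

| Map | Diode model | Op amps | Diodes | Resistors |
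|---|---|---|---|---|
| Tent map, Ref. [2] | inside feedback loops | 5 | 4 | 13 |
| Tent map | ideal | **1** | **1** | **4** |
| Tent map | non-ideal | **2** | 2 | 4 |
| Interval map, $N$ breakpoints | non-ideal | **2** | $N+2$ | $O(N)$ |
| Interval map, $N$ breakpoints | ideal | **1** | $O(\sqrt N)$ | $O(N)$ |
| $n$-th iterate of the tent map | ideal | **1** | $2n$ | $O(n)$ |
| Map of $[0,1]^k$ | non-ideal | $\boldsymbol{k+1}$ | depends on $f$ | depends on $f$ |
| Map of $[0,1]^k$ | ideal | $\boldsymbol{k}$ | depends on $f$ | depends on $f$ |

*Table 1. Component counts. Bold entries are optimal in the sense of Theorems 1–4.*

## 2. Electronic implementation of the tent map

### 2.1 Circuit model

A circuit consists of positive resistors, dc voltage sources, diodes and op amps. An op amp draws no input current, keeps its two inputs at the same potential, and drives its output against ground without saturating. The inputs $x$ are grounded voltage sources, and the outputs $y$ are unloaded node potentials. The units are V, mA and kΩ. The circuit *realizes* $f$ if for every $x\in X$ it has a solution and every solution has $y=f(x)$.

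An *ideal* diode satisfies $v\le0$, $i\ge0$ and $vi=0$. A *non-ideal* diode satisfies $i=g(v)$, where $g$ is continuous, nondecreasing, unbounded, and zero for $v\le0$.

Our non-ideal constructions allow different, unknown laws $g$. For the lower bounds we use only the threshold laws $g_j(v)=\max(v-V_j,0)/r_j$. We call a realization a *precision* one if it works for all thresholds $(V_j)$ in some open set.

A *mode* declares each diode to be blocking ($i=0$) or conducting ($v=V_j+r_ji$, with $V_j=r_j=0$ in the ideal case). It is *regular* if the resulting linear equations have a unique solution. To *cut the loops* means to treat the op amp outputs $u$ as independent sources and to leave the differential inputs $d$ free. A mode has *negative feedback* if the eigenvalues of $\partial d/\partial u$ have negative real parts.

The lower bounds concern circuits that operate in a regular mode with negative feedback for almost all inputs and, in precision circuits, almost all thresholds. This excludes indeterminate and unstable designs. All our constructions meet the requirement.

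We use the following form of the no-gain property.

**Lemma.** *In a regular mode with the loops cut, the solution is unique. The increment of each node potential is a convex combination of $0$ and the increments of the $x_i$ and $u_i$.*

*Proof.* The equations of a mode form a square system. Regularity excludes loops made of sources, short circuits and op amp outputs, since a current could circulate in them. It also excludes parts with no connection to ground, since their current equations would be dependent. After dc sources and short circuits are contracted, what remains is a resistor network in which every node is connected to a terminal of prescribed potential. The maximum principle gives the claim. ∎

### 2.2 Ideal diodes

Table 2 lists the connections of our two tent map circuits. Circuit I is the familiar absolute value stage with a clamped non-inverting input, to which the resistor $R_2$ is added.

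| Device | Circuit I | Circuit II |
|---|---|---|
| $R_0=1$ kΩ | input to $p$ | $\frac12$ V source to $p$ |
| $R_1=R_3/\mu$ | input to $m$ | $a$ to $m$ |
| $R_2=R_3/(\mu-1)$ | $m$ to ground | same |
| $R_3=10$ kΩ | $m$ to output | same |
| $U_1$ ($+$, $-$, out) | $p$, $m$, output | same |
| $U_2$ ($+$, $-$, out) | absent | input, $a$, $w$ |
| $D_1$ (anode, cathode) | $p$, $\frac12$ V source | $p$, $w$ |
| $D_2$ (anode, cathode) | absent | $w$, $a$ |

*Table 2. The two tent map circuits. A node and its potential share a name.*

In Circuit I the clamp gives $m=p=\min(x,\frac12)$. The current law at $m$ then gives

$$y=m+\mu(m-x)+(\mu-1)m=2\mu\min\left(x,\tfrac12\right)-\mu x=T_\mu(x). \tag{3}$$

In both modes $\partial d/\partial u=-1/(2\mu)$, so the feedback is negative.

**Theorem 1.** *Every realization of $T_\mu$ with ideal diodes contains an op amp and a diode. If it contains exactly one of each, it has at least four resistors. If $\mu\neq(1+\sqrt5)/2$, every realization has at least six op amps, diodes and resistors in total. Circuit I attains all these bounds.*

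*Proof.* Without diodes the response is affine. Without op amps its slopes lie in $[0,1]$, by the Lemma. In the rest of the proof we work with increments and identify nodes joined by dc sources or conducting diodes.

*One op amp and one diode.* The terminals are $0$, $x$ and $u$. Let $p$ and $m$ be the non-inverting and inverting inputs. Say that a node *sees* a terminal if that terminal has positive weight in its potential. This means that the node is that terminal, or that it is a non-terminal joined to it by a resistor path through non-terminals.

Let $\delta_t$ be the weight of terminal $t$ at $p$ minus its weight at $m$. Then

$$\delta_0+\delta_x+\delta_u=0,\qquad \delta_u<0,\qquad du/dx=\delta_x/|\delta_u|.$$

By the Lemma, the slope $\mu$ requires $du/dx>1$, and hence $\delta_x>0>\delta_0$. The slope $-\mu$ requires $du/dx<0$, and hence $\delta_0>0>\delta_x$. The two slopes occur in different modes. So for a suitable labeling $\{a,b\}=\{0,x\}$:

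- when the diode blocks, $m$ sees $u$ and $a$, and $p$ sees $b$;
- when it conducts, $m$ sees $u$ and $b$, and $p$ sees $a$.

In both modes $m$ is not a terminal, and $p\ne m$.

In the conducting mode there are resistors $r_u$ and $r_b$ that join non-terminals to $u$ and to $b$. The blocking mode gives a resistor $r_a$ with an end at $a$. These three resistors are distinct. Suppose there are no others.

Then no resistor joins two non-terminals in the conducting mode, so $r_u$ joins $m$ to $u$ and $r_b$ joins $m$ to $b$. In that mode $p$ is none of $m,u,b$. Hence $p$ is not an end of $r_u$ or $r_b$ in either mode.

In the blocking mode $p\neq b$, yet $p$ sees $b$. So $p$ is a non-terminal with a resistor attached. That resistor can only be $r_a$, and then $p$ sees only $a$. This is a contradiction.

*At most two resistors, with any number of op amps and diodes.* Give the input the increment $1$. In a regular mode the potentials are determined by the op amp equalities and by the current law at non-terminals.

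A current law that involves one resistor, or two parallel ones, merely equates two potentials. Two non-parallel resistors share at most one node. So at most one equation is not an equality, and it expresses one potential as a weighted mean of two others.

A slope $s\notin\{0,1\}$ must be fixed by this equation, whose three potentials are therefore $0$, $1$ and $s$. For $s=\mu$ the resistance ratio is $(\mu-1)^{\pm1}$, and for $s=-\mu$ it is $\mu^{\pm1}$. Both can hold only if $\mu(\mu-1)=1$.

For every other $\mu$, three resistors are needed. A circuit with at most five components would thus have one op amp, one diode and three resistors, which was excluded above. ∎

### 2.3 Non-ideal diodes

Circuit II replaces the clamp by an active one, following the absolute value circuit of Jones and Stitt [10].

We analyze it with some imperfections included. Suppose the two inputs of each op amp differ by at most $\epsilon$, which covers offset and finite gain. Suppose also that each diode current is at least $-I_s$, and is positive only under forward bias.

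The diode currents are $i_1=(\frac12-p)/R_0$ and $i_2=(a-m)/R_1$, and the two diode voltages add up to $p-a$. Put $R=\max(R_0,R_1)$. From $i_1,i_2\ge-I_s$ we get

$$m\le\min(x,\tfrac12)+\epsilon+RI_s.$$

For a lower bound, $i_1\le0$ gives $p\ge\frac12$, and $i_2\le0$ gives $m\ge a$. If both currents are positive, then $p>a$. In every case $m\ge\min(x,\frac12)-2\epsilon$. Since $y=2\mu m-\mu a$,

$$|y-T_\mu(x)|\le5\mu\epsilon+2\mu RI_s. \tag{4}$$

In our model $\epsilon=I_s=0$, so every solution is exact. A solution exists: take $w=x-v_1$ for $x\le\frac12$ and $w=x+v_2$ for $x>\frac12$, where $v_j\ge0$ is the forward voltage at the required current. The other diode then blocks.

On the two branches, the matrix $\partial d/\partial u$ for $(U_2,U_1)$ is

$$\begin{pmatrix}0&-1/\mu\\ \kappa&-1/\mu\end{pmatrix}\quad\text{and}\quad-\begin{pmatrix}\theta+(1-\theta)\alpha&(1-\theta)\beta\\ \alpha&\beta\end{pmatrix},$$

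where $\kappa,\theta,\alpha,\beta\in(0,1)$ are voltage divider ratios. Both matrices have negative trace and positive determinant, so the feedback is negative.

Next we show that the second op amp cannot be removed. Take any circuit with $q$ op amps. Remove its diodes, set $u=0$, and let $\varphi(x)$ be the resulting potentials. Parts left floating are given potentials independent of $x$. Let $A(x)$ and $B(x)\in\mathbb R^q$ be the outputs and the differential inputs under $\varphi$. These functions are affine, and **they do not depend on any mode**.

Now fix a regular mode. In its linear equations, give each conducting diode the threshold

$$V_j(x)=\varphi(\text{anode})-\varphi(\text{cathode}).$$

Then $\varphi$, with zero diode currents, solves the cut circuit at $u=0$. Closing the loops shows that the affine output $Y(x,V)$ of this mode satisfies

$$Y(x,V(x))=A(x)+\Lambda B(x),\qquad \Lambda=-\frac{\partial y}{\partial u}\left(\frac{\partial d}{\partial u}\right)^{-1}. \tag{5}$$

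Only the constant matrix $\Lambda$ depends on the mode.

**Theorem 2.** *In a realization of $T_\mu$ with one op amp and any number of resistors and diodes, the sensitivities $S_j=\partial Y/\partial V_j$ satisfy $\sum_j|S_j|\ge\mu-1$ on at least one branch. Hence the least number of op amps in a precision realization is two.*

*Proof.* By the maximum principle every component of $\varphi$ has slope in $[0,1]$. Thus $0\le A'\le1$ and $|V_j'|\le1$. The Lemma and negative feedback give $\Lambda\ge0$. Differentiating (5) in a mode of slope $s$ yields

$$s+\sum_jS_jV_j'=A'+\Lambda B'.$$

If $B'\le0$, the rising branch gives $\mu\le1+\sum|S_j|$. If $B'\ge0$, the falling branch gives $\mu\le\sum|S_j|$. This proves the bound.

There are finitely many modes. In a precision realization, each affine piece of the map is therefore produced by some regular mode on a set of pairs $(x,V)$ of positive measure. The affine function $Y$ of that mode equals the piece identically, so all its $S_j$ vanish. One op amp is thus insufficient, and Circuit II uses two. ∎

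## 3. Electronic implementation of piecewise linear maps

From now on $f:X\to X$ is continuous and is affine on each of finitely many polyhedra.

### 3.1 Non-ideal diodes

We make the diode currents proportional to the barycentric coordinates of $x$ in a triangulation. Linear constraints fix the sizes of the currents, so the diode laws cannot affect them. The op amp outputs only select which diodes conduct. The selection is in effect a small linear program, in the tradition of Dennis [11].

**The triangulation.** We need a triangulation of $X$, with vertices $\xi_1,\dots,\xi_M$, such that $f$ is affine on every simplex. We also need heights $h_j>0$ and a number $\gamma>0$ with the following property. If $\ell_\sigma$ is the affine function that interpolates the heights on a $k$-simplex $\sigma$, then

$$h_j\ge\ell_\sigma(\xi_j)+\gamma\qquad\text{for all }j\notin\sigma. \tag{6}$$

For $k=1$, take the endpoints and breakpoints, with $h_j=1+\xi_j^2$.

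In general, let $\psi_\nu=0$ be the hyperplanes that bound the pieces of $f$. The convex function $1+\sum|\psi_\nu|$ induces a regular subdivision of $X$, on whose cells $f$ is affine. A small generic perturbation of its vertex heights refines it to a regular triangulation [12, Sec. 2.3]. Regularity of that triangulation is exactly (6).

**The sensing network.** There are $k+1$ op amps, with grounded non-inverting inputs and inverting inputs $s_0,\dots,s_k$. These nodes and the output nodes $y_1,\dots,y_k$ are the *collectors*.

Consider unit conductances in three places: between every two collectors, from each collector to a supply $-E$ with $E=k+2$, and from $s_i$ to the input $x_i$ for $i\ge1$. When $s=0$, this network draws from $s_0$, $s_i$ and $y_i$ the respective currents

$$\tau E-\sum_l y_l,\qquad \tau E-x_i-\sum_l y_l,\qquad \tau E+(2k+2)y_i-\sum_l y_l, \tag{7}$$

where $\tau=1$. Denote the vector (7) by $\rho(\tau,x,y)$. It is linear and injective in $(\tau,x,y)$. Its entries are positive when $\tau=1$ and $x,y\in X$.

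Let $I_j$ be the sum of the entries of $\rho(1,\xi_j,f(\xi_j))$, and put $\alpha_j=\rho(1,\xi_j,f(\xi_j))/I_j$. There is one diode for each vertex. Join the cathode of diode $j$ to each collector $\nu$ by the conductance $\alpha_{j\nu}/M$.

By the star–mesh transformation, this star injects the current $\alpha_{j\nu}i_j$ into $\nu$. It also adds the conductance $\alpha_{j\nu}\alpha_{j\nu'}/M$ between $\nu$ and $\nu'$. We therefore give the actual resistor between $\nu$ and $\nu'$ the conductance

$$1-\frac1M\sum_j\alpha_{j\nu}\alpha_{j\nu'}>0,$$

which restores the unit value.

Put $t_j=i_j/I_j\ge0$. The current laws at the collectors read $\sum_jt_j\,\rho(1,\xi_j,f(\xi_j))=\rho(1,x,y)$. By injectivity they are equivalent to

$$\sum_jt_j=1,\qquad\sum_jt_j\xi_j=x,\qquad\sum_jt_jf(\xi_j)=y. \tag{8}$$

In particular $y\in X$ and $i_j\le I:=\max_l I_l$. The cathode potentials $c_j$ then lie in $[0,MI+1]$.

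**The driving network.** With the loops cut, the sensing network gives

$$s=\sum_jC_ji_j-b(x),$$

where the vectors $C_j\in\mathbb R^{k+1}$ have positive entries and $b$ is affine. Taking $x=\xi_j$, with the current $I_j$ in diode $j$ alone, gives $s=0$. Hence

$$I_jC_j=b(\xi_j).$$

If the supply is scaled by $\tau$, then $b$ becomes a linear function of $(\tau,x)$. This function is injective. Indeed, $s=0$ with no diode currents forces $\rho(\tau,x,y)=0$, and so $\tau=0$ and $x=0$. Consequently, for any $\varepsilon>0$,

$$\ell(x)=\varepsilon\,b(x)\cdot u$$

runs through all affine functions of $x$ as $u$ runs through $\mathbb R^{k+1}$.

Join the anode of diode $j$ to the op amp output $u_\nu$ by the conductance $\varepsilon C_{j\nu}$, and to a second supply $-E'$ by $\Theta h_j/(I_jE')$. Join it also to ground by the conductance that brings the total to $1$. For any given $\Theta>0$ this is possible when $\varepsilon$ is small and $E'$ is large.

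The anode potential is then $\varepsilon C_j\cdot u-\Theta h_j/I_j-i_j$. So the diode voltages $v_j$ obey

$$\ell(\xi_j)-\Theta h_j=I_j\,(v_j+i_j+c_j). \tag{9}$$

**Theorem 3.** *Fix $V_D>0$. If $\Theta$ is large enough, this circuit with $k+1$ op amps realizes $f$ exactly for all diode laws with $g_j(V_D)>I$.*

*Conversely, suppose the differences between affine pieces of the components of $f$ span all affine functions on $\mathbb R^k$. Then every precision realization has at least $k+1$ op amps. For $k=1$ this applies to every map with at least two breakpoints.*

*Proof.* Put $K=I\,(V_D+(M+1)I+1)$.

*Every solution is correct.* Since $i_j\le I$, we have $v_j<V_D$. The right side of (9) is thus at most $K$, and it is nonnegative when $t_j>0$.

Let $J=\{j:t_j>0\}$. Let $\bar x$ be the mean of the points $\xi_j$ with $j\in J$, and let $\sigma$ be a $k$-simplex containing $\bar x$. The affine function $e=\ell-\Theta\ell_\sigma$ is at most $K$ at the vertices of $\sigma$, so $e(\bar x)\le K$.

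By (6) and (9), $e(\xi_j)\ge0$ for $j\in J$, and $e(\xi_j)\ge\Theta\gamma$ for $j\in J\setminus\sigma$. If $J\not\subset\sigma$, it follows that $e(\bar x)\ge\Theta\gamma/M$. This is impossible when $\Theta\gamma>MK$. So $J\subset\sigma$, and (8) gives $y=f(x)$.

*A solution exists.* Given $x\in\sigma$, let $t$ be its barycentric coordinates, extended by zero, and let $y=f(x)$. Then (8) holds. For $j\in\sigma$ choose $v_j\in[0,V_D)$ with $g_j(v_j)=I_jt_j$.

The equations (9) for $j\in\sigma$ determine $\ell$, and hence $u$. The function $e=\ell-\Theta\ell_\sigma$ takes values in $[0,K]$ at the vertices of $\sigma$. It is therefore at most $K'$ at every $\xi_j$, where $K'$ depends only on $K$ and the triangulation.

If $\Theta\gamma>K'$, the left side of (9) is negative for $j\notin\sigma$. Then $v_j<0$, which is consistent with $i_j=0$.

*The feedback is negative.* For $x$ in the interior of $\sigma$, let $C$ be the matrix with rows $C_j=b(\xi_j)/I_j$, $j\in\sigma$. It is invertible, because these vertices are affinely independent. Let $Z$ be the incremental resistance matrix of the conducting diodes together with the two networks. It is symmetric and positive definite. Since $d=-s$,

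$$\partial d/\partial u=-\varepsilon\,C^{\mathsf T}Z^{-1}C,$$

which is negative definite.

*Lower bound.* As in Theorem 2, each affine piece of $f$ comes from a regular mode with zero sensitivities. By (5) the piece equals $A+\Lambda B$. All differences between pieces of a component thus lie in the span of the $q$ affine functions $B_1,\dots,B_q$, so $q\ge k+1$.

For $k=1$, two breakpoints $\xi\ne\xi'$ give nonzero multiples of $x-\xi$ and $x-\xi'$. These span the affine functions. ∎

For an interval map with $N$ breakpoints, the circuit has two op amps, $N+2$ diodes and $O(N)$ resistors.

### 3.2 Ideal diodes

Every continuous piecewise linear function on $X$ is a maximum of minima of affine functions [13]. Writing maxima and minima with absolute values, we can evaluate $f$ by a recursion

$$z_j=a_j\cdot x+b_j+\sum_{l\le\min(j-1,n)}w_{jl}|z_l|,\qquad j=1,\dots,n+k, \tag{10}$$

with $f_i=z_{n+i}$. A ReLU network with $n$ neurons has this form, because $\max(z,0)=(z+|z|)/2$.

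In a passive network, later stages of (10) load the earlier ones. Scellier and Mishra [8] make this effect small by doubling the neurons and scaling the layers geometrically. We keep both devices and cancel the effect exactly. To do so, we make the network minimize a penalty that vanishes precisely on (10). Penalties of a similar kind appear in lifted neural network models [14].

**The penalty.** Introduce *internal* variables $v_j^+,v_j^-$ for $j\le n$, and $d_1,\dots,d_k$. The *source* variables are $x$, $u$ and a reference voltage $v_0=1$. With $e_j=\min(j,n+1)$ and $\eta=\varepsilon^{n+1}$, put

$$L_j=\varepsilon^{e_j}(a_j\cdot x+b_jv_0)+\sum_{l\le\min(j-1,n)}\varepsilon^{e_j-l}w_{jl}(v_l^++v_l^-),$$

$$W=\sum_{j=1}^n\left[\tfrac12(v_j^+-v_j^--L_j)^2+v_j^+v_j^-\right]+\tfrac12\sum_{i=1}^k(d_i+\eta u_i-L_{n+i})^2. \tag{11}$$

When all $v_j^\pm\ge0$ we have $W\ge0$. Induction on $j$ shows that $W=0$ exactly when

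$$v_j^\pm=\varepsilon^j\max(\pm z_j,0),\qquad d=\eta\,(f(x)-u). \tag{12}$$

Let $Q$ be the Hessian of the quadratic form $W$ in all its variables. At $\varepsilon=0$, $W$ is half the sum of the squares of the internal variables. So we can fix a small $\varepsilon>0$ such that

$$G_\alpha:=Q_{\alpha\alpha}-\sum_{\beta\neq\alpha}|Q_{\alpha\beta}|>0\qquad\text{for every internal }\alpha. \tag{13}$$

**The network.** We use the classical balanced realization of a dominant matrix [15]. Each variable $\alpha$ is the voltage between two nodes $\alpha'$ and $\alpha''$. For a source variable these are the source node and ground. For an internal variable they are two new nodes, each joined to ground by the conductance $G_\alpha$.

For each pair $\alpha\ne\beta$ with at least one internal member, add two resistors of conductance $|Q_{\alpha\beta}|$:

- if $Q_{\alpha\beta}<0$, they join $\alpha'$ to $\beta'$ and $\alpha''$ to $\beta''$;
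- if $Q_{\alpha\beta}>0$, they join $\alpha'$ to $\beta''$ and $\alpha''$ to $\beta'$.

For $\alpha=v_j^\pm$, place a diode with anode $\alpha''$ and cathode $\alpha'$. For $\alpha=d_i$, let $\alpha'$ and $\alpha''$ be the non-inverting and inverting inputs of op amp $i$. The outputs of the circuit are $y=u$.

**Theorem 4.** *This circuit, with $k$ op amps and $2n$ ideal diodes, realizes (10) exactly. Conversely, $k$ op amps are necessary if some affine piece of $f$ has a Jacobian $J$ with $\|J\zeta\|_\infty>\|\zeta\|_\infty$ for all $\zeta\ne0$.*

*Proof.* Cut the loops, and take the sum and the difference of the current laws at $\alpha'$ and $\alpha''$.

The sums form a linear system for the common-mode potentials alone. It is uniquely solvable by (13).

The differences give $\partial W/\partial\alpha=2i_\alpha$, where $i_\alpha$ is the diode current and is zero for $\alpha=d_i$. Together with the diode conditions, these are the Karush–Kuhn–Tucker conditions for minimizing $W$ over the internal variables, subject to $v_j^\pm\ge0$.

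By (13), $W$ is strictly convex in these variables. So the unique solution is the minimizer (12). Closing the loops gives $u=f(x)$.

At every input, the solution lies in a mode with exactly one conducting diode in each pair. In such a mode the products in (11) vanish, and all the squares can again be made zero. Hence $\partial d/\partial u=-\eta\,\mathrm{Id}$, and the mode is regular with negative feedback.

For the converse, take a regular mode that produces the given piece. With fewer than $k$ op amps, some input increment $\zeta\ne0$ leaves $u$ unchanged. The Lemma then gives $\|J\zeta\|_\infty\le\|\zeta\|_\infty$, a contradiction. ∎

Applying $T_2\circ T_2$ to each coordinate gives a map that meets the hypotheses of the lower bounds in both Theorems 3 and 4.

**Corollary.** *With one op amp and ideal diodes:*

*(a) The iterate $T_\mu^n$ is realized with $2n$ diodes and $O(n)$ resistors. Any realization of $T_2^n$ needs at least $n$ diodes.*

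*(b) Every interval map with $N\ge1$ breakpoints is realized with at most $10\sqrt N+32$ diodes and $O(N)$ resistors. Almost every such map needs more than $\sqrt{2N}-2$ diodes.*

*Both lower bounds hold for any number of op amps.*

*Proof.* (a) Use

$$z_1=x-\tfrac12,\qquad z_{j+1}=\tfrac{\mu-1}2-\mu|z_j|\quad(j<n),\qquad T_\mu^n=\tfrac\mu2-\mu|z_n|.$$

Each term of (11) then involves boundedly many variables, so $Q$ has $O(n)$ nonzero entries.

For the lower bound, the solutions belonging to one mode form a convex set. Its projection to the $(x,y)$ plane lies in the graph of the map, and hence in a single linear piece. Thus $D$ diodes give at most $2^D$ pieces, while $T_2^n$ has $2^n$.

(b) We use [16, Theorem 3.1] with width $6r+2$, for an integer $r\ge1$. It states that every continuous piecewise linear function on $[0,1]$ with fewer than $6r^2$ breakpoints is computed by a ReLU network with two hidden layers of that width.

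Take $r=\lfloor\sqrt{N/6}\rfloor+1$. Theorem 4 then uses $24r+8\le10\sqrt N+32$ diodes, and $Q$ has $O(N)$ entries.

For the lower bound, the linear part of a circuit with $D$ diodes confines $x$, $y$ and the diode voltages and currents to an affine subspace of $\mathbb R^{2D+2}$. The affine subspaces of dimension $l$ form a manifold of dimension

$$(l+1)(2D+2-l)\le(D+1)(D+2).$$

The subspace determines the realized map. The breakpoints and values of that map depend on it semialgebraically, by the Tarski–Seidenberg theorem, and semialgebraic maps do not increase dimension.

Maps with $N$ breakpoints have $2N+2$ parameters. So the realizable ones form a null set unless $(D+1)(D+2)\ge2N+2$. This inequality implies $D>\sqrt{2N}-2$. ∎

## 4. Conclusion

The tent map needs exactly one op amp with ideal diodes, and exactly two when the diode drops must not affect the response. The same numbers suffice for every continuous piecewise linear map of the interval. In dimension $k$ the sharp counts are $k$ and $k+1$. For the tent map, the twenty-two components of [2] become six with ideal diodes and eight with non-ideal ones.

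These results concern the static model of Section 2.1, and no circuit was built or simulated. Circuit II comes with the error bound (4). The general constructions require accurate resistor ratios. That of Section 3.1 also needs internal voltages that grow with the number of vertices, and that of Section 3.2 has the small feedback factor $\eta$.

We have not shown that the diode and resistor counts of Circuit II are minimal. The total count in Theorem 1 is unsettled at the golden ratio, and a factor of two remains between the diode bounds for $T_2^n$.
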